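\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon\varepsilon
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}

\newtheorem{The}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Claim}[equation]{Claim}
\numberwithin{equation}{section}

\title{Talagrand's inequality for discrete Coulomb gases\\ and integrable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Talagrand's convex distance inequality, with a universal constant, for the Coulomb gas at inverse temperature $2$ on any finite subset of the plane and in any external potential. We also prove it for determinantal measures with an integrable kernel, such as the discrete sine process and the Poissonized Plancherel measure. Both results follow from a criterion for negatively dependent measures, stated in terms of separators in their covariance graphs.
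\end{abstract}
key words: Convex distance inequality; Determinantal measures; Weak transport-entropy inequalities; Hamilton-Jacobi equations; Separators

\section{Introduction}

Let $E$ be a finite set and $\mu$ a product probability measure on $\Omega=\{0,1\}^E$. Talagrand's convex distance inequality \cite{Tal} states that
\begin{equation}\label{tal}
\mu(A)\int e^{d_A^2/4}\,d\mu\leq 1,\qquad \emptyset\neq A\subset\Omega,
\end{equation}
where $d_A(x)$ is the Euclidean distance from $x$ to the convex hull of $A$. It implies that convex Lipschitz functions have Gaussian tails, with constants independent of $E$. It is a basic tool in probabilistic combinatorics, random matrix theory and the study of empirical processes; see the books \cite{Led,BLM}.
\medskip

Much work has gone into removing the independence assumption. Versions of \eqref{tal} hold for contracting Markov chains and mixing sequences \cite{Mar,Sam00}, under Dobrushin's condition \cite{Pau}, and for permutations and slices of the cube \cite{Tal,Sam17}. Less is known for determinantal measures, or for the larger class of strongly Rayleigh measures \cite{BBL}. For these, Pemantle and Peres \cite{PP} proved Gaussian concentration in the Hamming distance, and Hermon and Salez \cite{HS} proved a modified log-Sobolev inequality. For a convex $1$-Lipschitz function, the resulting bound on the fluctuations is of order $\sqrt{|E|}$, and not of order $1$. Adamczak and Polaczyk \cite{AP} found a sufficient condition for the convex distance inequality, and verified it for independent Bernoulli variables conditioned on their sum. Whether the inequality holds for the classical determinantal models has remained open. We know of no proof even for the discrete sine process.
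\medskip

In this paper we settle this question for all discrete orthogonal polynomial ensembles, on the line or in the plane, and for all integrable kernels of bounded order.
\medskip

We first describe the two families. Let $X=(X_j)_{j\in E}$ denote the coordinates on $\Omega$, and identify a point of $\Omega$ with a subset of $E$. Given a Hermitian matrix $K$ with $0\leq K\leq I$, the \emph{determinantal measure} with kernel $K$ is defined by $\mu(J\subset X)=\det K_{J\times J}$ for all $J\subset E$. Now let $E\subset\CC$. Given $0\leq n\leq|E|$ and a weight $w\colon E\to(0,\infty)$, the \emph{Coulomb gas} is the probability measure
\begin{equation}\label{gas}
\mu(x)=\frac1Z\,\one_{|x|=n}\prod_{\{z,z'\}\subset x}|z-z'|^2\prod_{z\in x}w(z).
\end{equation}
A kernel $K$ is \emph{integrable of order $r$}, for an integer $r\geq1$, if the matrix $\big((z-z')K(z,z')\big)_{z,z'\in E}$ has rank at most $r$ (see \cite{IIKS}).
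\medskip

We state our results with the weak infimum-convolution operator
\[
Q_tf(x)=\min_{q\in\mathcal P(\Omega)}\left\{\int f\,dq+\frac1{2t}\Big|x-\int y\,q(dy)\Big|^2\right\},\qquad t>0,\ x\in\RR^E.
\]
Here $f\colon\Omega\to\RR$, $\mathcal P(\Omega)$ is the set of probability measures on $\Omega$, and $|\cdot|$ is the Euclidean norm. Following Maurey \cite{Mau}, we say that $\mu$ has the \emph{convex property $(\tau)$ with constant $T$} if
\begin{equation}\label{tau}
\int e^{Q_Tf}\,d\mu\int e^{-f}\,d\mu\leq1\qquad\text{for all }f\colon\Omega\to\RR .
\end{equation}

Here is the main result.

\begin{The}\label{main}
There is a universal constant $C$ such that, for every finite set $E\subset\CC$:
\begin{description}
\item $(i)$ every Coulomb gas on $E$ satisfies \eqref{tau} with $T=C$;
\item $(ii)$ every determinantal measure on $E$ whose kernel is integrable of order $r$ satisfies \eqref{tau} with $T=Cr^{4/3}$.
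\end{description}
\end{The}

Nothing is assumed on the positions of the sites, the weight or the number of particles. To state the consequences, let $H(\nu|\mu)$ be the relative entropy, and recall Marton's weak transport cost
\[
\widetilde T_2(\nu_2|\nu_1)=\inf\ \EE\sum_{j\in E}\PP(Y_j\neq X_j\mid X)^2,
\]
where the infimum is over all couplings of $X\sim\nu_1$ and $Y\sim\nu_2$.

\begin{Cor}\label{cor}
Let $\mu$ and $T$ be as in Theorem \ref{main}.
\begin{description}
\item $(i)$ For every non-empty $A\subset\Omega$, $\ \mu(A)\int e^{d_A^2/(2T)}\,d\mu\leq1$.
\item $(ii)$ If $\Phi\colon[0,1]^E\to\RR$ is convex and $1$-Lipschitz for the Euclidean norm, then
$\mu(|\Phi-\mathrm{med}\,\Phi|\geq u)\leq4e^{-u^2/(2T)}$ for all $u>0$.
\item $(iii)$ For all $\nu_1,\nu_2\in\mathcal P(\Omega)$, $\ \widetilde T_2(\nu_2|\nu_1)\leq2T\big(H(\nu_1|\mu)+H(\nu_2|\mu)\big)$.
\end{description}
\end{Cor}

Theorem \ref{main} is deduced from a criterion which is not specific to determinantal measures. View the coordinates as the vertices of a graph, with weight $-\cov(X_j,X_l)$ on the edge $\{j,l\}$. The criterion asks that this graph can be cut into two comparable parts at a sublinear cost, and that this remains true after conditioning. The precise definitions are in Section \ref{sec:notation}.

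\begin{The}\label{criterion}
Let $\kappa\geq1$ and $0<\epsilon\leq1/2$. If $\mu\in\mathcal P(\Omega)$ has the stochastic covering property and has $(\kappa,\epsilon)$-separators, then it satisfies \eqref{tau} with $T=C_\epsilon\,\kappa^{4/(3\epsilon)}$, where $C_\epsilon$ depends only on $\epsilon$.
\end{The}

The stochastic covering property says that changing one coordinate forces at most one other coordinate to change. The difficulty is that the changes forced by many different coordinates may all fall on the same site. The stability condition of \cite{AP} rules this out at every configuration, by bounding the rates of a Markov chain. We prove an averaged statement instead, the level-one inequality of Proposition \ref{levelone}. It comes from splitting the coordinates recursively along separators, and bounding the error made at each cut by the inequality being proved.
\medskip

Let us indicate what is borrowed. Recursive halving is a classical way of proving spectral gap estimates for spin systems \cite{Martinelli}. Revealing the coordinates in a random order is one of the localization schemes of Chen and Eldan \cite{CE}. The Hamilton-Jacobi approach to transport inequalities is due to Bobkov, Gentil and Ledoux \cite{BGL}, and we follow Gigli and Ledoux \cite{GL} in running the equation along a curve of measures. Weak infimum convolutions and their duality theory come from Gozlan, Roberto, Samson and Tetali \cite{GRST}, and their Hamilton-Jacobi equation on discrete spaces was studied by Shu \cite{Shu}. Our geometric lemma adapts the separator theorems of \cite{MTTV,HP}.
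\medskip

Among related results, Breuer and Duits \cite{BD} proved concentration for linear statistics of orthogonal polynomial ensembles, uniformly in the weight. The recent papers \cite{AK,Erc} treat matrix-valued functions of strongly Rayleigh and Lorentzian measures under bounded difference assumptions. They do not give dimension-free bounds for convex functions. We do not prove \eqref{tau} for all strongly Rayleigh measures, but Proposition \ref{upgrade} reduces that problem to the level-one inequality.
\medskip

Section \ref{sec:prelim} fixes the notation and collects elementary facts. The level-one inequality is proved in Section \ref{sec:levelone}, and the functional inequalities are deduced from it in Section \ref{sec:functional}. Section \ref{sec:sep} proves Theorem \ref{main}, and Section \ref{sec:examples} gives examples. The Appendix contains the proof of the geometric lemma.

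\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}\label{sec:notation}

Throughout, $C$ and $C_\epsilon$ may change from line to line. The first is universal, and the second depends only on $\epsilon$.

\subsubsection*{Minors}
A \emph{minor} of $\mu$ is a conditional law $\pi=\mu(\,\cdot\mid X_U=x_U)$, where $U\subset E$ may be empty and the condition has positive probability. We regard $\pi$ as a measure on $\{0,1\}^F$, with $F=E\setminus U$, and we restrict functions accordingly. A minor of a minor is a minor. In a given minor, for distinct $j,l\in F$, we write
\[
p_j=\EE_\pi X_j,\qquad \sigma_j^2=p_j(1-p_j),\qquad c_{jl}=-\cov_\pi(X_j,X_l),\qquad c_{jj}=0,
\]
\[
\Delta_jf=\EE_\pi[f\mid X_j=1]-\EE_\pi[f\mid X_j=0],
\]
with $\Delta_jf=0$ if $\sigma_j=0$. Thus $\cov_\pi(f,X_j)=\sigma_j^2\Delta_jf$. For $a\in[-1,1]^F$ we set
\[
h_a=\sum_{j\in F}a_jX_j,\qquad m(a)=\sum_{j\in F}|a_j|\sigma_j^2,
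\]
and we call $m(a)$ the \emph{mass} of $a$.

\subsubsection*{Covering and separators}
The measure $\mu$ has the \emph{stochastic covering property} \cite{PP} if the following holds in every minor $\pi$, for every $j$ with $\sigma_j>0$. There is a coupling $(X^1,X^0)$ of $\pi(\,\cdot\mid X_j=1)$ and $\pi(\,\cdot\mid X_j=0)$ such that, on $F\setminus\{j\}$, we have $X^1\leq X^0$ and the two vectors differ in at most one coordinate.

Determinantal measures are strongly Rayleigh \cite{BBL}, and strongly Rayleigh measures have the stochastic covering property \cite[Proposition 2.2]{PP}.

\begin{Def}\label{defsep}
The measure $\mu$ has $(\kappa,\epsilon)$-separators if, in every minor and for every $v\in[0,1]^F$ with $m=m(v)\geq3$, there is a partition $F=F_1\sqcup F_2$ such that
\[
\sum_{j\in F_i}v_j\sigma_j^2\leq\frac9{10}\,m\quad(i=1,2),\qquad
\sum_{j\in F_1,\ l\in F_2}(v_j+v_l)\,c_{jl}\leq\kappa\,m^{1-\epsilon}.
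\]
\end{Def}

\subsubsection*{Slopes}
A map $b\colon\{0,1\}^F\to[0,\infty)^F$ is a \emph{slope} of $f\colon\{0,1\}^F\to\RR$ if
\[
f(x)-f(y)\leq\sum_{j:\,x_j\neq y_j}b_j(x)\qquad\text{for all }x,y\in\{0,1\}^F .
\]
This property is preserved by restriction to a subcube. If $f$ is the restriction of a differentiable convex function, then $b_j=|\partial_jf|$ is a slope of $f$.

\subsection{Properties of the operator $Q_t$}

\begin{Lem}\label{hj}
Let $f\colon\Omega\to\RR$. The function $(t,x)\mapsto Q_tf(x)$ is of class $\mathcal C^1$ on $(0,\infty)\times\RR^E$, is convex in $x$, and satisfies
\[
\frac{\partial}{\partial t}Q_tf+\frac12|\nabla Q_tf|^2=0 .
\]
Moreover $Q_tf\leq f$ on $\Omega$, and $|\partial_jQ_tf|\leq1/t$ on $[0,1]^E$ for every $j$.
\end{Lem}

\begin{proof}
For $y\in[0,1]^E$, let $\hat f(y)$ be the minimum of $\int f\,dq$ over the measures $q$ with barycenter $y$. This function is convex and piecewise affine, and
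\[
Q_tf(x)=\min_{y\in[0,1]^E}\Big\{\hat f(y)+\frac{|x-y|^2}{2t}\Big\}.
\]
The expression in braces is jointly convex in $(x,y)$, so $Q_tf$ is convex. It is strictly convex in $y$, so the minimizer $y$ is unique and depends continuously on $(t,x)$. By the envelope theorem, $\nabla Q_tf(x)=(x-y)/t$ and $\partial_tQ_tf(x)=-|x-y|^2/(2t^2)$. This gives the equation and the bound on $\partial_jQ_tf$. The choice $q=\delta_x$ gives $Q_tf\leq f$.
\end{proof}

\subsection{Properties of covering measures}

In this subsection $\mu$ has the stochastic covering property, and $\pi$ is a minor on $F$.

\begin{Lem}\label{cover}
\begin{description}
\item $(i)$ We have $c_{jl}\geq0$ and $\sum_lc_{jl}\leq\sigma_j^2$. Consequently $\var_\pi(h_a)\leq2\sum_ja_j^2\sigma_j^2$.
\item $(ii)$ For $J\subset F$, we have $\EE_\pi\prod_{j\in J}X_j\leq\prod_{j\in J}p_j$ and $\EE_\pi\prod_{j\in J}(1-X_j)\leq\prod_{j\in J}(1-p_j)$.
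\item $(iii)$ If $g>0$ and $\log g$ is $1$-Lipschitz for the Hamming distance, then
$e^{-2}\EE_\pi g\leq\EE_\pi[g\mid X_j]\leq e^2\,\EE_\pi g$.
\end{description}
\end{Lem}

\begin{proof}
For $\sigma_j>0$ and $l\neq j$, the covering coupling gives $c_{jl}=\sigma_j^2\,\PP(X^0_l\neq X^1_l)$, and these events are disjoint. The bound on the variance then follows from $2|a_ja_l|\leq a_j^2+a_l^2$. For $(ii)$, condition on the coordinates in $J$ one at a time, and use the negative correlations in each of the successive minors. For $(iii)$, the vectors $X^0$ and $X^1$ are at Hamming distance at most $2$. So the two values of $\EE_\pi[g\mid X_j]$ are within a factor $e^2$ of each other, and $\EE_\pi g$ lies between them.
\end{proof}

We now describe how to \emph{reveal} a set $B\subset F$. Let $X\sim\pi$. Give each $l\in B$ an exponential clock of rate $1$, the clocks being independent of each other and of $X$. Let $U_t$ be the set of clocks that have rung by time $t$. Let $\pi_t$ be the random minor on $F\setminus U_t$ obtained by conditioning on $X_{U_t}$. The symbol $\EE$ averages over both $X$ and the clocks. For any function $\Psi$ of a subset of $B$,
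\begin{equation}\label{gen}
\frac d{dt}\EE\,\Psi(U_t)=\EE\sum_{l\in B\setminus U_t}\big(\Psi(U_t\cup\{l\})-\Psi(U_t)\big).
\end{equation}
In any minor, $\cov(f,h)=\EE\,\cov(f,h\mid X_l)+\sigma_l^2\,\Delta_lf\,\Delta_lh$. Hence
\begin{equation}\label{dcov}
\frac d{dt}\EE\,\cov_{\pi_t}(f,h)=-\EE\sum_{l\in B\setminus U_t}\sigma_l^2\,\Delta_lf\,\Delta_lh,
\end{equation}
where the terms of the sum are computed in $\pi_t$.

If $a\in[-1,1]^F$ vanishes on $B$, its \emph{flux} into $B$ is
\[
\phi=\sum_{j\in F\setminus B}\ \sum_{l\in B}|a_j|\,c_{jl}.
\]

\begin{Lem}\label{reveal}
Let $a\in[-1,1]^F$ vanish on $B$, with mass $m$ and flux $\phi$. Let $m_t$ be its mass in $\pi_t$, and let $\phi_t$ be its flux into $B\setminus U_t$ in $\pi_t$.
\begin{description}
\item $(i)$ $\EE m_t\leq m$, and $\EE(m_t-m-u)_+\leq m/(2u)$ for all $u>0$.
\item $(ii)$ $\EE\phi_t\leq\phi$.
\item $(iii)$ There are random vectors $a^t\in[-1,1]^{F\setminus U_t}$, of mass at most $\phi_t$ in $\pi_t$, such that for all $f$ and all $s>0$,
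\[
\cov_\pi(f,h_a)=\EE\,\cov_{\pi_s}(f,h_a)+\int_0^s\EE\,\cov_{\pi_t}(f,h_{a^t})\,dt .
\]
\end{description}
\end{Lem}

\begin{proof}
The function $p\mapsto p(1-p)$ is concave, so $m_t\leq m+\xi$, where
\[
\xi=\EE_{\pi_t}\sum_j|a_j|(1-2p_j)(X_j-p_j)
\]
and the $p_j$ are those of $\pi$. We have $\EE\xi=0$. By Jensen's inequality and Lemma \ref{cover}$(i)$, $\EE\xi^2\leq2m$. Since $(\xi-u)_+\leq\xi^2/(4u)$, Item $(i)$ follows.

Put $W=\sum_j|a_j|X_j$ and $N=\sum_{l\in B}X_l$, so that $\phi_t=-\cov_{\pi_t}(W,N)$. For $l\in B\setminus U_t$, Lemma \ref{cover}$(i)$ gives $\Delta_lW\leq0\leq\Delta_lN$ in $\pi_t$. By \eqref{dcov}, $\EE\phi_t$ is non-increasing.

Finally, set $a^t_l=\Delta_lh_a$ for $l\in B\setminus U_t$, computed in $\pi_t$, and set $a^t_l=0$ otherwise. For $l\in B\setminus U_t$ we have $\sigma_l^2a_l^t=-\sum_ja_jc_{jl}$. Thus $|a^t_l|\leq1$, and the mass of $a^t$ is at most $\phi_t$. The identity in $(iii)$ is the integral of \eqref{dcov}.
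\end{proof}

\section{The level-one inequality}\label{sec:levelone}

The following estimate is the main step of the paper.

\begin{Pro}\label{levelone}
Under the assumptions of Theorem \ref{criterion}, for every minor $\pi$ on $F$ and every function $f$ with slope $b$,
\begin{equation}\label{L1}
\sum_{j\in F}\sigma_j^2\,(\Delta_jf)^2\leq D\sum_{j\in F}\EE_\pi b_j^2,
\end{equation}
where $D=C_\epsilon\,\kappa^{4/(3\epsilon)}$.
\end{Pro}

We will first prove an inequality for bounded coefficients, and then integrate over levels. Set
\[
\Theta(u)=u^{3/2}\,\one_{u>1},\qquad G(J)=\sum_{j\in J}\EE_\pi\Theta(b_j)\quad(J\subset F).
\]
The case of small mass needs no separators. Its proof is given at the end of the section.

\begin{Lem}\label{small}
There is a universal constant $C_0$ with the following property. If $\mu$ has the stochastic covering property, $M\geq1$ and $m(a)\leq M$ in a minor $\pi$, then
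\[
\cov_\pi(f,h_a)\leq C_0M^{2/3}\big(m(a)+G(F)\big).
\]
\end{Lem}

\begin{proof}[Proof of Proposition \ref{levelone}]
Let $\Lambda\geq0$ be the smallest constant such that
\begin{equation}\label{Lambda}
\cov_\pi(f,h_a)\leq\Lambda\big(m(a)+G(F)\big)
\end{equation}
for all minors $\pi$ of $\mu$, all $a\in[-1,1]^F$ and all $f$ with slope $b$. It is finite by Lemma \ref{small}, because masses are at most $|E|$. For $\lambda\geq1$ we have $\Theta(u/\lambda)\leq\lambda^{-3/2}\Theta(u)$. Applying \eqref{Lambda} to $f/\lambda$ and $b/\lambda$ therefore gives
\begin{equation}\label{scaled}
\cov_\pi(f,h_a)\leq\Lambda\big(\lambda\,m(a)+\lambda^{-1/2}G(F)\big),\qquad\lambda\geq1 .
\end{equation}
For large $\lambda$, this bounds the contribution of a vector of small mass by a small multiple of $\Lambda$.

Let $L\geq1$ and $M\geq4$ be constants to be chosen. Put
\[
\rho=\frac{20}{19},\qquad M_k=M\rho^k,\qquad\lambda_k=L\rho^{k\epsilon/2}.
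\]
Define $\alpha_0=\gamma_0=\delta_0=C_0M^{2/3}$, $\beta_0=0$ and, for $k\geq1$,
\begin{align*}
\beta_k&=\beta_{k-1}+2\Lambda\lambda_k,&
\alpha_k&=\alpha_{k-1}+2\kappa M_k^{-\epsilon}\beta_k+10\Lambda\lambda_k/M_k,\\
\delta_k&=\tfrac12\delta_{k-1}+6\Lambda\lambda_k^{-1/2},&
\gamma_k&=\gamma_{k-1}+\tfrac14\delta_{k-1}+6\Lambda\lambda_k^{-1/2}.
\end{align*}

\begin{Claim}\label{claim}
Let $k\geq0$ and let $\pi$ be a minor on $F=A\sqcup B$. Let $a\in[-1,1]^F$ vanish on $B$, with mass $m\leq M_k$ and flux $\phi$ into $B$. Then, for every $f$ with slope $b$,
\[
\cov_\pi(f,h_a)\leq\alpha_km+\beta_k\phi+\gamma_kG(A)+\delta_kG(B).
\]
\end{Claim}

Let us admit the claim for the moment. Summing geometric series gives $\beta_k\leq C_\epsilon\Lambda\lambda_k$ and
\[
\sum_{k\geq0}\delta_k\leq2\delta_0+C_\epsilon\Lambda L^{-1/2}.
\]
Hence there is $C'_\epsilon\geq1$, depending only on $\epsilon$, such that for all $k$
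\[
\alpha_k\leq C_0M^{2/3}+C'_\epsilon\,\Lambda\,\kappa LM^{-\epsilon},\qquad
\gamma_k\leq2C_0M^{2/3}+C'_\epsilon\,\Lambda\,L^{-1/2}.
\]
Choose $L=(2C'_\epsilon)^2$ and $M=(2C'_\epsilon L\kappa)^{1/\epsilon}$. The claim with $B=\emptyset$ and $k$ large shows that \eqref{Lambda} holds with the constant $2C_0M^{2/3}+\Lambda/2$. Since $\Lambda$ is finite and minimal,
\[
\Lambda\leq\Lambda_0:=4C_0M^{2/3}.
\]

Now fix $\pi$, $f$, $b$ and $\lambda>0$. Let $a_j$ be the sign of $\Delta_jf$ if $|\Delta_jf|>2\Lambda_0\lambda$, and let $a_j=0$ otherwise. Then $\cov_\pi(f/\lambda,h_a)\geq2\Lambda_0m(a)$. So \eqref{Lambda}, applied to $f/\lambda$, yields
\[
\sum_j\sigma_j^2\,\one_{|\Delta_jf|>2\Lambda_0\lambda}=m(a)\leq\sum_j\EE_\pi\Theta(b_j/\lambda).
\]
Multiply by $2\lambda$ and integrate over $\lambda>0$. Since $\int_0^\infty2\lambda\,\Theta(u/\lambda)\,d\lambda=4u^2$, we obtain \eqref{L1} with $D=16\Lambda_0^2=C_\epsilon\kappa^{4/(3\epsilon)}$.
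\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
The case $k=0$ is Lemma \ref{small}. Let $k\geq1$ and assume the claim for $k-1$.
\medskip

We first split $a$ in two. If $m\leq\frac9{10}M_k$, put $A_1=A$ and $A_2=\emptyset$. Otherwise $m\geq3$. In that case apply Definition \ref{defsep} with $v_j=|a_j|$, and put $A_i=A\cap F_i$. For $i=1,2$, let $a^i=a\one_{A_i}$ and $B_i=F\setminus A_i$. Let $m^i$ be the mass of $a^i$ and $\phi^i$ its flux into $B_i$. In both cases
\begin{equation}\label{split}
m^1+m^2=m,\qquad m^i\leq M_{k-1}-\frac{M_k}{20},\qquad\phi^1+\phi^2\leq\phi+2\kappa M_k^{-\epsilon}m .
\end{equation}
For the last bound we used that $m^{1-\epsilon}\leq2M_k^{-\epsilon}m$ when $m>\frac9{10}M_k$.
\medskip

Fix $i$, and reveal $B_i$ up to the time $s=\log4<2$. We use Lemma \ref{reveal} for the vector $a^i$, and we write $G_t$ for the quantity $G$ computed in $\pi_t$. Since the clocks are independent of $X$,
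\[
\EE G_s(A_i)=G(A_i),\qquad\EE G_s(B_i\setminus U_s)=\tfrac14G(B_i),\qquad\EE G_t(F\setminus U_t)\leq G(F).
\]
By \eqref{scaled} and Lemma \ref{reveal}$(ii)$, the integral in Lemma \ref{reveal}$(iii)$ is at most
\begin{equation}\label{b1}
2\Lambda\big(\lambda_k\phi^i+\lambda_k^{-1/2}G(F)\big).
\end{equation}
It remains to bound $\EE\,\cov_{\pi_s}(f,h_{a^i})$. The mass $m_s$ of $a^i$ in $\pi_s$ is random and may exceed $M_{k-1}$. So we write $a^i=\eta a^i+(1-\eta)a^i$, with $\eta=\min(1,M_{k-1}/m_s)$, and $\eta=1$ if $m_s=0$.

The vector $(1-\eta)a^i$ has mass $(m_s-M_{k-1})_+$. By \eqref{split} and Lemma \ref{reveal}$(i)$ with $u=M_k/20$, the expectation of this mass is at most $10m^i/M_k$. By \eqref{scaled}, this vector contributes at most
\begin{equation}\label{b2}
\Lambda\big(10\lambda_km^i/M_k+\lambda_k^{-1/2}G(F)\big).
\end{equation}

The vector $\eta a^i$ has mass at most $\min(m_s,M_{k-1})$ and flux at most $\phi_s$. Apply the induction hypothesis in $\pi_s$, with the partition $A_i\sqcup(B_i\setminus U_s)$, and take expectations. By Lemma \ref{reveal}$(i)$ and $(ii)$, this vector contributes at most
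\begin{equation}\label{b3}
\alpha_{k-1}m^i+\beta_{k-1}\phi^i+\gamma_{k-1}G(A_i)+\tfrac14\delta_{k-1}G(B_i).
\end{equation}

Now add \eqref{b1}, \eqref{b2} and \eqref{b3}, and sum over $i=1,2$. Since $G(B_1)+G(B_2)=G(A)+2G(B)$, we get
\[
\cov_\pi(f,h_a)\leq\Big(\alpha_{k-1}+\frac{10\Lambda\lambda_k}{M_k}\Big)m+\beta_k(\phi^1+\phi^2)+\gamma_kG(A)+\delta_kG(B).
\]
The last bound in \eqref{split} completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Write $m=m(a)$ and $b^*=\max_{j\in F}b_j$. The vectors of a covering coupling differ in at most two coordinates. Hence, when $\sigma_j>0$,
\[
\Delta_jf\leq2\,\EE_\pi[b^*\mid X_j=1],\qquad-\Delta_jf\leq2\,\EE_\pi[b^*\mid X_j=0].
\]
After multiplication by $\sigma_j^2$, both right-hand sides are at most $2\,\EE_\pi[\,|X_j-p_j|\,b^*]$. Therefore
\[
\cov_\pi(f,h_a)\leq2\,\EE_\pi[Rb^*],\qquad\text{where }R=\sum_j|a_j|\,|X_j-p_j| .
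\]
We have $\EE_\pi R=2m$. To bound the third moment of $R$, put
\[
W_1=\sum_{j:\,p_j\leq1/2}|a_j|X_j,\qquad W_0=\sum_{j:\,p_j>1/2}|a_j|(1-X_j).
\]
Since $\min(p_j,1-p_j)\leq2\sigma_j^2$, we have $\EE_\pi W_i\leq2m$ and $R\leq W_0+W_1+2m$. Expanding the cube and using Lemma \ref{cover}$(ii)$ gives $\EE_\pi W_i^3\leq2m+3(2m)^2+(2m)^3$. Hence $\EE_\pi R^3\leq CM^2m$.

For $u\geq0$ and $t>0$ we have
\[
Ru\leq R+t^{-2}R^3+t\,\Theta(u).
\]
Indeed, either $u\leq1$, or $u\leq R^2/t^2$, or else $u>1$ and $R\leq t\sqrt u$. Take $u=b^*$ and $t=M^{2/3}$, and use $\Theta(b^*)\leq\sum_j\Theta(b_j)$.
\end{proof}

\section{Functional inequalities}\label{sec:functional}

We now pass from the level-one inequality to the convex property $(\tau)$. Separators play no role here.

\subsection{The Hamilton-Jacobi argument: proof of Theorem \ref{criterion}}

Theorem \ref{criterion} follows from Proposition \ref{levelone} and the next statement.

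\begin{Pro}\label{upgrade}
Suppose that $\mu$ has the stochastic covering property and that \eqref{L1} holds with constant $D$ in every minor. Then $\mu$ satisfies \eqref{tau} with $T=1+2e^4D$.
\end{Pro}

\begin{proof}
Put $S=e^4D$. Let $\nu=g\mu$ be a probability measure such that $\log g$ is $1$-Lipschitz for the Hamming distance. Reveal the whole of $E$, starting from $\mu$, and write $g_U=\EE_\mu[g\mid X_U]$. Let $\bar g_t(x)$ be the average of $g_{U_t}(x)$ over the clocks, and set
\[
\nu_t=\bar g_t\,\mu,\qquad\mathcal H(t)=\EE[g_{U_t}\log g_{U_t}].
\]
As $t$ goes from $0$ to $\infty$, the measure $\nu_t$ goes from $\mu$ to $\nu$, and $\mathcal H(t)$ goes from $0$ to $H(\nu|\mu)$.
\medskip

We first bound the speed of the curve $\nu_t$. For a positive function $Y$, Taylor's formula gives
$\ent(Y):=\EE Y\log Y-\EE Y\log\EE Y\geq\var(Y)/(2\max Y)$. So by \eqref{gen} and Lemma \ref{cover}$(iii)$,
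\begin{equation}\label{dH}
\mathcal H'(t)=\EE\sum_{j\notin U_t}\ent_{\mu_t}\big(g_{U_t\cup\{j\}}\big)\geq\frac1{2e^2}\,\EE\sum_{j\notin U_t}\frac{\sigma_j^2(\Delta_jg)^2}{g_{U_t}} .
\end{equation}
Let $u$ be a function with slope $b$. Since $\int u\,d\nu_t=\int u\,d\nu-\EE\,\cov_{\mu_t}(u,g)$, formula \eqref{dcov} gives
\[
\frac d{dt}\int u\,d\nu_t=\EE\sum_{j\notin U_t}\sigma_j^2\,\Delta_ju\,\Delta_jg .
\]
Apply the Cauchy-Schwarz inequality, then \eqref{dH}, and then \eqref{L1} in the minor $\mu_t$. This yields
\[
\Big(\frac d{dt}\int u\,d\nu_t\Big)^2\leq2e^2D\,\mathcal H'(t)\sum_{j\in E}\EE\big[\one_{j\notin U_t}\,g_{U_t}(X)\,b_j(X)^2\big].
\]
Fix $j$ and a point $x$ in the support of $\mu$. The event $\{j\notin U_t\}$ has probability $e^{-t}$ and is independent of $U_t\setminus\{j\}$. By Lemma \ref{cover}$(iii)$, averaging over the clocks,
\[
\EE\big[\one_{j\notin U_t}\,g_{U_t}(x)\big]=e^{-t}\,\EE\,g_{U_t\setminus\{j\}}(x)\leq e^{2-t}\,\bar g_t(x).
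\]
Using $\sqrt{2yz}\leq y+z/2$, we conclude that
\begin{equation}\label{speed}
\Big|\frac d{dt}\int u\,d\nu_t\Big|\leq\mathcal H'(t)+\frac{Se^{-t}}2\int|b|^2\,d\nu_t .
\end{equation}
\medskip

Let $f\colon\Omega\to\RR$ and $s_0>0$. By Lemma \ref{hj}, for every $s>0$ the function $Q_sf$ has the slope $b_j=|\partial_jQ_sf|$, and $\partial_sQ_sf=-|b|^2/2$. With $s(t)=s_0+S(1-e^{-t})$, inequality \eqref{speed} therefore gives
$\frac d{dt}\int Q_{s(t)}f\,d\nu_t\leq\mathcal H'(t)$. With $s(t)=s_0+Se^{-t}$, it gives $\frac d{dt}\int Q_{s(t)}f\,d\nu_t\geq-\mathcal H'(t)$. Integrating over $t>0$, we obtain
\begin{align}
\int Q_{s_0+S}f\,d\nu-\int Q_{s_0}f\,d\mu&\leq H(\nu|\mu),\label{t1}\\
\int Q_{s_0+S}f\,d\mu-\int Q_{s_0}f\,d\nu&\leq H(\nu|\mu).\label{t2}
\end{align}

For $s\geq1$, Lemma \ref{hj} shows that $Q_sf$ is $1$-Lipschitz for the Hamming distance. So we may apply \eqref{t1} with $s_0=1+S$ and $g$ proportional to $e^{Q_{1+2S}f}$. We may also apply \eqref{t2} with $s_0=1$ and $g$ proportional to $e^{-Q_1f}$. These two choices give
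\[
\log\int e^{Q_{1+2S}f}\,d\mu\leq\int Q_{1+S}f\,d\mu\leq-\log\int e^{-Q_1f}\,d\mu .
\]
Since $Q_1f\leq f$, this proves \eqref{tau} with $T=1+2S$.
\end{proof}

\subsection{Concentration and transport: proof of Corollary \ref{cor}}

We show that \eqref{tau} implies the three assertions. These deductions are standard.

Take $f=N\one_{\Omega\setminus A}$ and let $N\to\infty$. Then $Q_Tf$ increases to $d_A^2/(2T)$, which proves $(i)$.

If $\Phi$ is convex and $1$-Lipschitz, and $\Phi\leq c$ on $A$, then $\Phi\leq c+d_A$. Apply $(i)$ and Markov's inequality, first with $A=\{\Phi\leq\mathrm{med}\,\Phi\}$ and then with $A=\{\Phi\leq\mathrm{med}\,\Phi-u\}$ if this set is non-empty. Each tail is at most $2e^{-u^2/(2T)}$, which proves $(ii)$.

On the cube, $\PP(Y_j\neq X_j\mid X)=|X_j-\EE[Y_j\mid X]|$. The Kantorovich duality for weak costs \cite{GRST}, which here is finite-dimensional Lagrange duality, therefore reads
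\[
\frac1{2T}\,\widetilde T_2(\nu_2|\nu_1)=\sup_f\Big\{\int Q_Tf\,d\nu_1-\int f\,d\nu_2\Big\}.
\]
Apply the inequality $\int u\,d\nu\leq H(\nu|\mu)+\log\int e^u\,d\mu$ to each of the two terms, and then \eqref{tau}. This proves $(iii)$.

\section{Separators: proof of Theorem \ref{main}}\label{sec:sep}

In this section $E\subset\CC$. In a determinantal measure with kernel $K$, we have $c_{jl}=|K_{jl}|^2$ for $j\neq l$. The two families of Theorem \ref{main} share the following conformally invariant bound.

\begin{Lem}\label{mobius}
Let $\mu$ be a determinantal measure whose kernel is integrable of order $r$, or let $\mu$ be a Coulomb gas and $r=2$. Let $\pi$ be a minor on $F$ and let $J\subset F$ be non-empty. Then, for every M\"obius transformation $\zeta(z)=\frac{\alpha z+\beta}{\gamma z+\delta}$ with no pole in $J$,
\begin{equation}\label{energy}
\sum_{j,l\in J}c_{jl}\,|\zeta(j)-\zeta(l)|^2\leq r\max_J|\zeta|^2 .
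\end{equation}
\end{Lem}

\begin{proof}
We use the same letter for a function and for the diagonal matrix that it defines. In particular, $z$ is the matrix of positions.
\medskip

\emph{Integrable kernels.} The assumption is that the commutator $[z,K]$ has rank at most $r$. We first check that this passes to minors. This is the classical invariance of displacement rank under Schur complements \cite{KS}.

It is enough to condition on one event $\{X_j=x_j\}$ of positive probability. Put $E'=E\setminus\{j\}$ and $P=K-(1-x_j)I$, so that $P_{jj}\neq0$. The conditional measure is determinantal, with the Hermitian contraction $\Sigma+(1-x_j)I$ as kernel, where
\[
\Sigma=P_{E'E'}-P_{E'j}P_{jE'}/P_{jj}
\]
(see \cite{Lyo}). List the site $j$ first, and let $R$ be the block matrix $(-P_{E'j}/P_{jj},\ I)$. Then $RP=(0,\ \Sigma)$, and hence
\[
R\,[z,K]\,R^*=R\,[z,P]\,R^*=[z,\Sigma].
\]
So the rank does not increase.

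Now let $K$ be the kernel of $\pi$, restricted to $J\times J$. The entries of $[\zeta,K]$ are
\[
\big(\zeta(j)-\zeta(l)\big)K_{jl}=(\alpha\delta-\beta\gamma)\,\frac{(j-l)K_{jl}}{(\gamma j+\delta)(\gamma l+\delta)},
\]
so this matrix has rank at most $r$. It equals $[\zeta,K-I/2]$, so its operator norm is at most $\max_J|\zeta|$. The left-hand side of \eqref{energy} is its squared Hilbert-Schmidt norm, and the bound follows.
\medskip

\emph{Coulomb gases.} By the Cauchy-Binet formula, the measure \eqref{gas} is determinantal. Its kernel $K$ is the orthogonal projection onto
\[
V=\{\sqrt w\,q:\ q\text{ is a polynomial of degree}<n\}\subset\CC^E .
\]
It is clear from \eqref{gas} that every minor is again a Coulomb gas, with a different weight.

Reveal $F\setminus J$. For distinct $j,l\in J$, formula \eqref{dcov} and Lemma \ref{cover}$(i)$ show that the expectation of $c_{jl}$ in $\pi_t$ is non-decreasing in $t$. Letting $t\to\infty$, we see that it is enough to prove \eqref{energy} for a Coulomb gas on $J$ itself. We may assume that $n\geq1$.

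The vectors $\sqrt w\,(\gamma z+\delta)q$ with $\deg q<n-1$ form a hyperplane of $V$, and $\zeta$ maps this hyperplane into $V$. Hence $(I-K)\zeta K$ has rank at most $1$, and its Hilbert-Schmidt norm is at most $\max_J|\zeta|$. On the other hand, $K_{jj}=\sum_l|K_{jl}|^2$ because $K$ is a projection. Therefore
\[
\|(I-K)\zeta K\|_{HS}^2=\mathrm{Tr}(K|\zeta|^2)-\mathrm{Tr}(K\bar\zeta K\zeta)=\frac12\sum_{j,l\in J}|K_{jl}|^2\,|\zeta(j)-\zeta(l)|^2 .
\]
This gives \eqref{energy} with $r=2$.
\end{proof}

The next lemma is purely geometric, and is proved in the Appendix.

\begin{Lem}\label{geom}
Let $F\subset\CC$ be finite. Let $c_{jl}=c_{lj}\geq0$ and $\sum_lc_{jl}\leq\sigma_j^2\leq1/4$ for $j,l\in F$. Assume that \eqref{energy} holds for all non-empty $J\subset F$ and all M\"obius transformations with no pole in $J$. Then for every $v\in[0,1]^F$ with $m=\sum_jv_j\sigma_j^2\geq3$, there is a partition as in Definition \ref{defsep}, with $\kappa=40\sqrt r$ and $\epsilon=1/2$.
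\end{Lem}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases $\mu$ is determinantal, so it has the stochastic covering property. By Lemmas \ref{cover}$(i)$, \ref{mobius} and \ref{geom}, it has $(40\sqrt r,1/2)$-separators, with $r=2$ for a Coulomb gas. Theorem \ref{criterion} gives \eqref{tau} with $T=C(40\sqrt r)^{8/3}$.
\end{proof}

\section{Examples}\label{sec:examples}

The marginal of a determinantal process on a finite window is determinantal, and its kernel is the restriction of the original one. So Theorem \ref{main}$(ii)$ also applies to processes on infinite sets, with constants that do not depend on the window.

\subsubsection*{Orthogonal polynomial ensembles and tilings}
For $E\subset\RR$, the measures \eqref{gas} are the discrete orthogonal polynomial ensembles. They include the Hahn and Krawtchouk ensembles, which describe a section of a uniform lozenge tiling of a hexagon and of a uniform domino tiling of an Aztec diamond \cite{Joh02}. The Meixner and Charlier ensembles live on $\mathbb N$, and the Christoffel-Darboux formula shows that their kernels are integrable of order $2$. Corollary \ref{cor} holds for all of these with one universal constant.

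\subsubsection*{The sine process and the Plancherel measure}
The discrete sine kernel $\sin(\theta(j-l))/(\pi(j-l))$ on $\mathbb Z$ is integrable of order $2$. More generally, a Toeplitz kernel whose symbol is the indicator of a union of $k$ arcs is integrable of order $2k$, and we obtain $T=Ck^{4/3}$.

If $\lambda$ is a random partition with the Poissonized Plancherel law, then the set $\{\lambda_i-i:i\geq1\}$ is determinantal with the discrete Bessel kernel \cite{BOO,Joh01}. This kernel is integrable of order $2$. So convex $1$-Lipschitz functions of the occupation variables have Gaussian tails, uniformly in the Poisson parameter.

\subsubsection*{A matrix of occupation numbers}
Let $E=\{j+il:1\leq j,l\leq N\}$, and let $X$ be a Coulomb gas on $E$ with $\lfloor N^2/2\rfloor$ particles and any weight. Regard $X$ as an $N\times N$ matrix. The operator norm of $X-\EE X$ is a convex $1$-Lipschitz function of $X$. By Corollary \ref{cor}$(ii)$, its fluctuations are of order at most $1$. Concentration in the Hamming distance only gives order $N$.

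\subsubsection*{Limits of the method}
Separators are not necessary for the convex distance inequality. For the uniform measure on the middle slice of the cube, all the $c_{jl}$ are equal, and every balanced cut has a cost of order $|E|$. Yet the inequality holds for this measure \cite{Sam17,AP}. By Proposition \ref{upgrade}, a proof of \eqref{L1} with a universal constant for all strongly Rayleigh measures would give \eqref{tau} for that whole class. We leave this question open.

\section*{Appendix}

We prove Lemma \ref{geom}. The choice of the separating circle follows \cite{HP}. We use the chordal distance
\[
\chi(z,z')=\frac{|z-z'|}{\sqrt{1+|z|^2}\,\sqrt{1+|z'|^2}} ,
\]
which is a metric on $\CC$.

\begin{proof}[Proof of Lemma \ref{geom}]
Give the site $j$ the mass $v_j\sigma_j^2$. Among the closed discs of mass at least $m/10$, choose one of smallest radius. This radius is positive, since each site has mass at most $1/4<m/10$. The assumption \eqref{energy} is invariant under affine maps of $\CC$, so we may suppose that this disc is the unit disc.

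The disc $\{|z|\leq2\}$ is covered by nine squares of side $4/3$. Each of them lies in a disc of radius $2\sqrt2/3<1$, and so has mass less than $m/10$. It follows that for every $s\in[1,2]$, both
\[
F_1=\{j\in F:|j|\leq s\}\qquad\text{and}\qquad F_2=F\setminus F_1
\]
have mass at most $9m/10$.
\medskip

Next we bound the chordal energy. For $u\in\{-1,0,1\}$, let $\zeta_u(z)=(1+uz)/(z-u)$. A direct computation gives, for $z,z'\neq u$,
\[
1+|\zeta_u(z)|^2=\chi(z,u)^{-2},\qquad|\zeta_u(z)-\zeta_u(z')|=\frac{\chi(z,z')}{\chi(z,u)\,\chi(z',u)}\geq\chi(z,z').
\]
So $|\zeta_u|^2\leq8$ on the set $J_u=\{j\in F:\chi(j,u)\geq1/3\}$. The three points $u$ are at chordal distance at least $1/\sqrt2>2/3$ from each other. Hence each site lies outside at most one of the sets $J_u$, and any two sites lie in a common $J_u$. Summing \eqref{energy} over the three values of $u$ gives
\[
\sum_{j,l\in F}c_{jl}\,\chi(j,l)^2\leq24r .
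\]
\medskip

Finally, choose $s$ uniformly in $[1,2]$. Two sites $j$ and $l$ are separated with probability $|\psi(j)-\psi(l)|$, where $\psi(z)=\min(2,\max(1,|z|))$. Write $|j|=\tan\theta$ and $|l|=\tan\theta'$, with $\theta,\theta'\in[0,\pi/2)$. Then
\[
|\psi(j)-\psi(l)|\leq5|\theta-\theta'|\leq\frac{5\pi}2\,|\sin(\theta-\theta')|\leq8\,\chi(j,l).
\]
By the Cauchy-Schwarz inequality, the expected cost of the cut is at most
\[
8\sum_{j,l\in F}v_jc_{jl}\,\chi(j,l)\leq8\Big(\sum_{j,l\in F}v_j^2c_{jl}\Big)^{1/2}(24r)^{1/2}\leq40\sqrt{rm}.
\]
Some value of $s$ therefore gives the required partition.
\end{proof}

\end{document}
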